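# INERTIAL MANIFOLDS FOR THE THREE-DIMENSIONAL NAVIER–STOKES EQUATIONS IN THIN SHELLS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We consider the rotating Navier–Stokes equations, with slip or free boundary conditions, in a three-dimensional shell of thickness of order $\epsilon$ around a sphere or, more generally, a Zoll surface. The thickness profile is arbitrary. The steady force is not assumed small, and it may drive a vertical variation of the velocity of order one. We prove that for all small $\epsilon$ the equations have an inertial manifold whose dimension does not depend on $\epsilon$. This is a positively invariant Lipschitz manifold of strong solutions which contains the global attractor. Every Leray–Hopf solution converges to a solution on the manifold at a prescribed exponential rate.

## 1. INTRODUCTION

In this paper we show that the long-time dynamics of a viscous incompressible fluid in a thin three-dimensional shell is described exactly by finitely many ordinary differential equations. Raugel and Sell [21] discovered that in thin domains weak solutions of the Navier–Stokes equations become regular and approach a global attractor. Whether this attractor lies on an inertial manifold in the sense of Foias, Sell and Temam [4] has remained unknown. We give a positive answer for shells around spheres, which are the basic domains of geophysical fluid dynamics.

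We begin by describing the problem. Let $\Gamma\subset\mathbb R^3$ be a smooth *Zoll surface*: $\Gamma$ is diffeomorphic to $\mathbb S^2$, and all its geodesics are closed with least period $2\pi$. The main example is the unit sphere. Let $n$ be the outer unit normal of $\Gamma$, and let $h_0<h_1$ be arbitrary smooth functions on $\Gamma$. Put $h=h_1-h_0$, $\ell(x,z)=h_0(x)+zh(x)$, $\Sigma=\Gamma\times(0,1)$ and
$$\Phi_\epsilon(x,z)=x+\epsilon\ell(x,z)n(x),\qquad \Omega_\epsilon=\Phi_\epsilon(\Sigma).$$
Functions on $\Omega_\epsilon$ are identified with functions on $\Sigma$ through $\Phi_\epsilon$. For a fixed $\omega\in\mathbb R^3$ we study
$$u_t-\Delta u+(u\cdot\nabla)u+\omega\times u+\nabla\pi=f,\qquad \operatorname{div}u=0\quad\text{in }\Omega_\epsilon. \tag{1}$$
The viscosity has been made equal to one by rescaling time and velocity. Let $n_\epsilon$ be the outer normal of $\partial\Omega_\epsilon$. We impose $u\cdot n_\epsilon=0$ together with either the Navier condition or the free condition:
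$$\text{(N)}\quad [(\nabla u+\nabla u^T)n_\epsilon]_{\tan}+\epsilon\gamma u=0,\quad\gamma\ge0;\qquad\qquad \text{(F)}\quad \operatorname{curl}u\times n_\epsilon=0.$$
In case (N) with $\gamma=0$ we assume that no nonzero Killing field of $\Gamma$ preserves $h$. Some such assumption is necessary, since a torque can spin up a frictionless round shell indefinitely.

Fix $F>0$ and a smooth field $f_2$ on $\overline\Sigma$, tangent to $\Gamma$, with $\int_0^1f_2\,dz=\int_0^1zf_2\,dz=0$. We call a time-independent force *admissible* if
$$f=f_0+\epsilon^{-1}f_1+\epsilon^{-2}f_2,\qquad \|f_0\|_{L^2(\Sigma)}+\|f_1\|_{L^2(\Sigma)}\le F,\qquad \int_0^1f_1\,dz=0. \tag{2}$$
Here $f_0$ and $f_1$ may depend on $\epsilon$. The basic case is $f_1=f_2=0$. If $f_2\neq0$, the flows on the attractor are not close to two-dimensional flows.

Our main result, Theorem 3.5, gives an inertial manifold for every admissible force once $\epsilon$ is small. The proof has four parts. The Stokes operators converge to an operator on $\Gamma$ whose spectrum has gaps of order $\sqrt\lambda$ (Theorem 3.1). All weak solutions enter a set of regular fields (Theorem 3.2). The gaps are too small for the spectral gap condition of [4], but the limit equation satisfies a cone inequality after a change of finitely many coordinates (Theorem 3.3). This inequality persists for small $\epsilon$ near the absorbing set, and that alone suffices to construct the manifold (Theorem 3.4).

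We now turn to earlier work. Global regularity and the limit $\epsilon\to0$ were studied by Temam and Ziane [26] for round shells with condition (F). Condition (N) was treated by Iftimie, Raugel and Sell [8] for flat layers and by Miura [19] for curved shells. For thin domains with no-slip walls, Avrin [1] obtained one-point attractors.

For reaction-diffusion equations, inertial manifolds on thin domains go back to Hale and Raugel [6]. Prizzi and Rybakowski [20] constructed them on domains collapsing onto spheres. Like these authors, we select a gap of the limit operator before letting $\epsilon\to0$. As in [20], we use gaps of order $\sqrt\lambda$ to absorb small first order terms.

For the Navier–Stokes equations even the two-dimensional problem was long open. The argument of Temam and Wang [25] for $\mathbb S^2$ contains an error, see [13]. Vu and Nguyen [27] study manifolds associated with a periodic solution on spheres. Very recently Ingimarson, Kukavica and Xu [9] constructed inertial manifolds for the two-dimensional equations on the round sphere with an arbitrary $L^2$ force. This is the closest result to ours. They change variables so that the large part of the transport acts skew-symmetrically within each harmonic degree; see [12] for a one-dimensional predecessor. Theorem 3.3 uses the same mechanism, which we implement by Weinstein's averaging method [28].

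In three dimensions, inertial manifolds were known for hyperviscous or filtered modifications of the equations, see [11] and its references. To our knowledge, Theorem 3.5 is the first such result for the unmodified three-dimensional equations with large forces.

## 2. PRELIMINARIES

Throughout, $\epsilon$ is small. Unless $\epsilon$ has been fixed, constants $C$ do not depend on it or on the admissible force.

Let $W=dn$ be the shape operator of $\Gamma$, extended by $Wn=0$. We write $\nabla u$ for the Euclidean Jacobian, $\partial_ru=(\nabla u)n$, and $\nabla^\Gamma$ for the covariant derivative on $\Gamma$. Lebesgue measure pulls back to $\epsilon j_\epsilon h\,dS\,dz$, where $j_\epsilon=\det(I+\epsilon\ell W)$. For $\tau\in T_x\Gamma$,
$$\partial_zu=\epsilon h\,\partial_ru,\qquad d_xu(\tau)=(\nabla u)\big(\tau+\epsilon\ell W\tau+\epsilon\,d_x\ell(\tau)\,n\big). \tag{3}$$
The scalar product $(\cdot,\cdot)$ and the norms $\|\cdot\|$, $\|\cdot\|_4$, $\|\cdot\|_{H^1}$ of $L^2$, $L^4$, $H^1$ on $\Omega_\epsilon$ are taken with respect to Lebesgue measure divided by $\epsilon$.

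Let $V_\epsilon$ be the space of divergence-free $H^1$ fields tangent to $\partial\Omega_\epsilon$, and let $H_\epsilon$ be its closure in $L^2$. Put $\sigma=1$ in case (N), and $\sigma=-1$, $\gamma=0$ in case (F). Define
$$a_\epsilon(u,u)=\tfrac12\|\nabla u+\sigma\nabla u^T\|^2+\gamma\int_{\partial\Omega_\epsilon}|u|^2,\qquad b_\epsilon(u,v,w)=((u\cdot\nabla)v,w).$$
For $\epsilon=0$, let $H_0$ be the space of tangent $L^2$ fields on $\Gamma$ with $\operatorname{div}_\Gamma(hv)=0$, with scalar product $\int_\Gamma h\,v\cdot w$. Let $V_0=H_0\cap H^1$, $b_0(u,v,w)=\int_\Gamma h\,\nabla^\Gamma_uv\cdot w$ and
$$a_0(v,v)=\int_\Gamma h\Big(\tfrac12|\nabla^\Gamma v+\sigma(\nabla^\Gamma v)^T|^2+(1+\sigma)(\operatorname{div}_\Gamma v)^2\Big)+2\gamma\int_\Gamma|v|^2 ;$$
compare [19, 26]. For $\epsilon\ge0$ let $A_\epsilon$ be the self-adjoint operator of $a_\epsilon$ in $H_\epsilon$. Put $\|u\|_V^2=a_\epsilon(u,u)$ and $\langle B(u,v),w\rangle=b_\epsilon(u,v,w)$. The form $b_\epsilon$ is antisymmetric in its last two arguments. Problem (1) now reads
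$$\dot u+A_\epsilon u+B(u,u)+\omega\times u=f\quad\text{in }V_\epsilon'. \tag{4}$$

Let $y(x,z)$ be smooth and tangent to $\Gamma$, with $\operatorname{div}_\Gamma(h\int_0^1y\,dz)=0$. The field $(hy,-\int_0^z\operatorname{div}_\Gamma(hy))$ is divergence-free on $\Sigma$ and tangent to $\partial\Sigma$. Therefore its normalized Piola transform
$$\mathcal E_\epsilon y=j_\epsilon^{-1}\Big(y+\epsilon\ell Wy+\epsilon\Big(d_x\ell(y)-\int_0^z\operatorname{div}_\Gamma(hy)\Big)n\Big) \tag{5}$$
belongs to $V_\epsilon$.

**Definition 2.1.** A *Leray–Hopf solution* is a distributional solution $u\in C_w([0,\infty);H_\epsilon)\cap L^2_{\rm loc}([0,\infty);V_\epsilon)$ of (4) such that
$$\|u(t)\|^2+2\int_s^t\|u\|_V^2\le\|u(s)\|^2+2\int_s^t(f,u)$$
for $s=0$ and almost every $s>0$, and all $t\ge s$. A solution is *strong* if it is locally bounded in $V_\epsilon$. The *global attractor* $\mathcal A_\epsilon$ consists of the values of the $H_\epsilon$-bounded solutions on $\mathbb R$ which are Leray–Hopf from almost every initial time.

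Leray–Hopf solutions exist for all data in $H_\epsilon$. A strong solution satisfies the energy equality, and on its interval of existence it coincides with every Leray–Hopf solution with the same datum. The proofs in [24, Ch. III] apply to our boundary conditions without change.

We write $\mathrm{OP}^s$ for the pseudodifferential operators of order $s$ and type $(1,0)$ on $\Gamma$. Besides the symbol calculus and Egorov's theorem [7, 23], we use the following facts. In them $D$ is a positive, self-adjoint, elliptic, classical operator of positive order.

* If the subprincipal symbol of $D$ vanishes, so does that of every real power of $D$ [3, §1].
* If $D$ has order one and $m$ ranges over a bounded set of symbols of order zero on $\mathbb R$, then $m(D)$ is bounded in $\mathrm{OP}^0$ [23, Ch. XII].
* The norm of a classical operator of order zero, modulo compact operators, is the supremum of the modulus of its principal symbol [10].

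**Theorem 2.2** (Colin de Verdière [2]; see also [7, §29.2]). *Suppose that $D$ has principal symbol $|\xi|$ and vanishing subprincipal symbol on the Zoll surface $\Gamma$. Then there are $\alpha\in\mathbb R$ and a self-adjoint classical $D'\in\mathrm{OP}^{-1}$, commuting with $D$, such that the spectrum of $D+D'$ lies in $\mathbb Z+\alpha$.*

We also need Kirszbraun's theorem: a Lipschitz map from a subset of a Hilbert space into a Hilbert space extends to the whole space with the same constant.

## 3. THE MAIN RESULTS

This section contains the statements; they are proved in Section 4. Along a sequence $\epsilon\to0$, we write $u_\epsilon\to u$ for convergence in $L^2(\Sigma)$. Let $\lambda^\epsilon_1\le\lambda^\epsilon_2\le\dots$ be the eigenvalues of $A_\epsilon$. For $\epsilon>0$ let $(e_j^\epsilon)$ be an orthonormal eigenbasis.

**Theorem 3.1.**

1. *$A_0$ has compact resolvent, $\lambda_1^0>0$, and $D(A_0^{s/2})=H_0\cap H^s$ for $s\ge0$. For some $\alpha\in\mathbb R$, $\operatorname{dist}\big((\lambda_j^0)^{1/2},\mathbb Z+\alpha\big)\to0$ as $j\to\infty$.*
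2. *$\lambda_j^\epsilon\to\lambda_j^0$ for every $j$. The norms $\|\cdot\|_V$ and $\|\cdot\|_{H^1}$ are equivalent on $V_\epsilon$, uniformly in $\epsilon$.*
3. *Every sequence $\epsilon\to0$ has a subsequence along which $e_j^\epsilon\to e_j^0$ for all $j$, where $(e^0_j)$ is an orthonormal eigenbasis of $A_0$. For finite sums,*
$$\limsup_{\epsilon\to0}\Big\|\partial_r\sum c_je_j^\epsilon\Big\|\le C\Big(\sum c_j^2\Big)^{1/2}. \tag{6}$$

Next we subtract the flow driven by $f_2$. Define $U$ on $\Sigma$ by
$$-\partial_z^2U=h^2f_2,\qquad \partial_zU|_{z=0,1}=0,\qquad\int_0^1U\,dz=0,$$
and let $U_\epsilon=\mathcal E_\epsilon U$. The field $U_\epsilon+u$ solves (4) if and only if $\dot u+X_\epsilon(u)=0$, where
$$X_\epsilon(u)=A_\epsilon u+B(u,u)+\omega\times u+K_\epsilon u-g_\epsilon, \tag{7}$$
$$K_\epsilon u=B(U_\epsilon,u)+B(u,U_\epsilon),\qquad g_\epsilon=f-A_\epsilon U_\epsilon-B(U_\epsilon,U_\epsilon)-\omega\times U_\epsilon .$$

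**Theorem 3.2.** *There is $R_1$ such that, for small $\epsilon$ and admissible $f$, every Leray–Hopf solution $U_\epsilon+u$ satisfies*
$$u(t)\in\mathcal B_\epsilon:=\{u\in V_\epsilon:\ \|u\|_V\le R_1,\ X_\epsilon(u)\in H_\epsilon,\ \|X_\epsilon(u)\|\le R_1\}$$
*for all $t\ge\|u(0)\|^2+2$.*

Given $g_0\in H_0$, define $X_0$ by (7) with $K_0=0$. If $A$ is a positive operator with compact resolvent and $\theta>0$ is not an eigenvalue, we let $P$ be the spectral projection onto the eigenvalues below $\theta$, and put
$$Q=I-P,\qquad J=Q-P,\qquad [w]^2=\langle(A-\theta)w,Jw\rangle=\big\||A-\theta|^{1/2}w\big\|^2 .$$

**Theorem 3.3.** *Let $R,F_0>0$. There are arbitrarily large numbers $\theta$ outside the spectrum of $A_0$ for which the following objects exist:*

* *a smooth diffeomorphism $\Psi$ of $H_0$ which is the product of a diffeomorphism of a finite-dimensional spectral subspace of $A_0$ and the identity of its orthogonal complement;*
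* *a closed convex set $\mathcal K\subset H_0$, bounded in $D(A_0)$, which contains $\Psi(u)$ whenever $\|A_0u\|\le R$.*

*For every $g_0$ with $\|g_0\|\le F_0$, the field $Y_0$ defined by $Y_0(\Psi(u))=\Psi'(u)X_0(u)$ satisfies*
$$\langle(Y_0'(v)-\theta)w,Jw\rangle\ge\tfrac12[w]^2\qquad(v\in\mathcal K,\ w\in V_0). \tag{8}$$

Inequality (8) is a strong cone condition, in the tradition of [16, 29]. Usually one must cut off the nonlinearity so that such a condition holds everywhere. The next theorem makes this unnecessary.

**Theorem 3.4.** *Let $A$ be a positive definite self-adjoint operator with compact resolvent in a real Hilbert space $H$, let $V=D(A^{1/2})$, and let $\theta>0$ not be an eigenvalue. Let $\mathcal D\subset V$ be nonempty, and let $Y:\mathcal D\to V'$ be Lipschitz. Suppose that for some $c>0$*
$$\langle Y(v)-Y(v')-\theta(v-v'),J(v-v')\rangle\ge c\|v-v'\|_V^2\qquad(v,v'\in\mathcal D). \tag{9}$$
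*Then $Y$ has a Lipschitz extension to $V$ such that $\dot v+Y(v)=0$ generates a continuous semiflow on $H$. Whenever $Y(v),Y(v')\in H$,*
$$\|v-v'\|_V^2\le C\big(\|Y(v)\|+\|Y(v')\|+\|v-v'\|\big)\|v-v'\|. \tag{10}$$
*Moreover, there is a Lipschitz map $\Xi:PH\to H$ with $P\Xi=I$ whose image $\mathcal G$ has these properties:*

1. *$\mathcal G$ is invariant and contains every solution on $\mathbb R$ which is bounded in $V$.*
2. *For every solution $v$ with $v(0)\in V$ there is a solution $\tilde v$ in $\mathcal G$ with $\|v(t)-\tilde v(t)\|=O(e^{-\theta t})$ as $t\to\infty$.*
3. *$\Xi$ is continuous into $V$, and $\|Y(v)\|\le C(1+\|v\|)$ on $\mathcal G$.*

Together these theorems yield our main result.

**Theorem 3.5.** *For every $\kappa>0$ there are $N\in\mathbb N$ and $\epsilon_0>0$ with the following property. For $0<\epsilon<\epsilon_0$ and every admissible force, there are a bounded open set $O\subset\mathbb R^N$ and a continuous map $\Theta:O\to V_\epsilon$, bi-Lipschitz for the $L^2$ norm, whose image $\mathcal I_\epsilon$ is an inertial manifold for (1). More precisely:*

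1. *There is a Lipschitz vector field on $O$ whose trajectories stay in $O$ for all $t\geq0$ and are mapped by $\Theta$ to strong solutions of (1). In particular, $\mathcal I_\epsilon$ is positively invariant.*
2. *$\mathcal A_\epsilon\subset\mathcal I_\epsilon$.*
3. *For every Leray–Hopf solution $u$ there are $t_u$, $C_u$ and a strong solution $\tilde u:[t_u,\infty)\to\mathcal I_\epsilon$ such that*
$$\|u(t)-\tilde u(t)\|_{H^1}\le C_ue^{-\kappa t}\qquad(t\ge t_u).$$

**Remark 3.6.** By Theorem 3.2 and (3), every $u\in\mathcal A_\epsilon$ satisfies $\|u-\int_0^1u\,dz-U\|\le C\epsilon$. Thus for $f_2\ne0$ the vertical structure of the flow does not disappear as $\epsilon\to0$.

**Remark 3.7.** The numbers $N$ and $\epsilon_0$ depend on $\kappa$, $F$, $f_2$, $\omega$, the boundary condition and the geometry. We obtain no explicit bounds for them. Thinness is essential to the proof, and nothing is claimed for general three-dimensional domains.

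## 4. THE PROOFS

**Proposition 4.1.** *For $u\in V_\epsilon$,*
$$\|u\|_4^2\le C\big(\|u\|\|u\|_{H^1}+\epsilon^{1/2}\|u\|_{H^1}^2\big), \tag{11}$$
$$\big|a_\epsilon(u,u)-\|\nabla u\|^2\big|\le C\|u\|\|u\|_{H^1}. \tag{12}$$

*Proof.* By (3), $\|u\|_{H^1(\Sigma)}\le C\|u\|_{H^1}$ and $\|\partial_zu\|\le C\epsilon\|u\|_{H^1}$. Apply Ladyzhenskaya's inequality on $\Gamma$ to $\bar u=\int_0^1u\,dz$. The remainder $u-\bar u$ is $O(\epsilon\|u\|_{H^1})$ in $L^2(\Sigma)$ and $O(\|u\|_{H^1})$ in $L^6(\Sigma)$. Interpolation gives (11).

The trace inequality on $\Sigma$ gives $\int_{\partial\Omega_\epsilon}|u|^2\le C\|u\|\|u\|_{H^1}$. We have $\frac12|\nabla u+\sigma\nabla u^T|^2=|\nabla u|^2+\sigma\operatorname{tr}((\nabla u)^2)$. For $u\in V_\epsilon$, integration by parts [5, §3.1.1] yields
$$\int_{\Omega_\epsilon}\operatorname{tr}((\nabla u)^2)=-\int_{\partial\Omega_\epsilon}dn_\epsilon(u)\cdot u .$$
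The shape operator of $\partial\Omega_\epsilon$ is $W+O(\epsilon)$ at $z=1$ and $-W+O(\epsilon)$ at $z=0$, and the area element is $(1+O(\epsilon))dS$. Hence $\epsilon^{-1}$ times the last integral equals
$$\epsilon^{-1}\int_\Sigma\partial_z(Wu\cdot u)\,dS\,dz+O\Big(\int_{\partial\Omega_\epsilon}|u|^2\Big)=O(\|u\|\|u\|_{H^1}).\qquad\square$$

We call a sequence $v_\epsilon\in V_\epsilon$ *bounded* if $\|v_\epsilon\|_{H^1}$ is bounded.

**Proposition 4.2.**

1. *A bounded sequence $v_\epsilon$ has a subsequence which converges in $L^4(\Sigma)$ to some $v\in V_0$, and along it $a_0(v,v)\le\liminf a_\epsilon(v_\epsilon,v_\epsilon)$.*
2. *If in addition $u_\epsilon$, $w_\epsilon$ converge in $L^4(\Sigma)$ to fields $u$, $w$ tangent to $\Gamma$, possibly depending on $z$, then $b_\epsilon(u_\epsilon,v_\epsilon,w_\epsilon)\to\int_\Sigma h\,\nabla_u^\Gamma v\cdot w$.*
3. *For smooth $v\in V_0$ there are $v_\epsilon\in V_\epsilon$, linear in $v$, with $v_\epsilon\to v$, $a_\epsilon(v_\epsilon,v_\epsilon)\to a_0(v,v)$ and $\lim\|\partial_rv_\epsilon\|\le C\|v\|$.*

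*Proof.* Along a subsequence, $v_\epsilon$ converges weakly in $H^1(\Sigma)$, and strongly in $L^4(\Sigma)$ and $L^2(\partial\Sigma)$. The limit $v$ is independent of $z$. The boundary condition gives $v\cdot n=0$. For smooth $\varphi$ independent of $z$ we have $(v_\epsilon,\nabla\varphi)=0$, so $\operatorname{div}_\Gamma(hv)=0$.

We may assume that $\nabla v_\epsilon\rightharpoonup G$ in $L^2(\Sigma)$. By (3) and $\operatorname{tr}G=0$,
$$G\tau=\nabla^\Gamma_\tau v-(Wv\cdot\tau)n,\qquad Gn=\beta-(\operatorname{div}_\Gamma v)n$$
for some tangent field $\beta$. This gives (2). It also gives
$$\tfrac12\int_\Sigma h|G+\sigma G^T|^2+2\gamma\int_\Gamma|v|^2=a_0(v,v)+\int_\Sigma h|\beta-\sigma Wv|^2, \tag{13}$$
and (1) follows by weak lower semicontinuity.

For (3), take $v_\epsilon=\mathcal E_\epsilon(v+\epsilon(z-\frac12)\zeta)$ with $\zeta=h((\sigma-1)W+\operatorname{tr}W)v$. By formulas (3) and (5), $\nabla v_\epsilon$ converges uniformly, with $\beta=\zeta/h+(W-\operatorname{tr}W)v=\sigma Wv$. So the energies converge by (13). Finally $|Gn|\le C|v|$, because $\operatorname{div}_\Gamma v=-v\cdot\nabla^\Gamma h/h$. $\square$

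Let $L=-\operatorname{div}_\Gamma(h^{-1}\nabla^\Gamma)$ act on functions. Since $\Gamma$ is simply connected, $\psi\mapsto h^{-1}n\times\nabla^\Gamma L^{-1/2}\psi$ is a unitary map from the mean-zero subspace of $L^2(\Gamma)$ onto $H_0$. This map and its inverse are pseudodifferential of order zero. We use it to regard operators on $H_0$ as scalar operators, extended by zero on the constants.

**Proposition 4.3.** *$A_0$ is a classical operator in $\mathrm{OP}^2$ with principal symbol $|\xi|^2$. There is $\alpha$ such that the operator $\Lambda$, obtained by rounding each eigenvalue of $A_0^{1/2}$ to a nearest point of $\mathbb Z+\alpha$, satisfies $\Lambda-A_0^{1/2}\in\mathrm{OP}^{-1}$.*

*Proof.* Evaluating $a_0$ on $h^{-1}n\times\nabla^\Gamma\psi$ defines a real symmetric differential operator $L_4$ of order four, with principal symbol $h^{-1}|\xi|^4$. Then $A_0=L^{-1/2}L_4L^{-1/2}$, which has principal symbol $|\xi|^2$.

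The subprincipal symbol of a real symmetric differential operator of even order is both real and purely imaginary, so it vanishes. Hence the subprincipal symbols of $L_4$ and $L^{-1/2}$ vanish. In the symmetric product $L^{-1/2}L_4L^{-1/2}$ the two Poisson bracket terms cancel, so the same is true of $A_0$.

Apply Theorem 2.2 to the square root of $A_0$ plus the projection onto its kernel. The operator $D'$ is compact. Therefore $D+D'$ agrees with $\Lambda$ on all but finitely many vectors of a joint eigenbasis, and their difference is smoothing. $\square$

*Proof of Theorem 3.1.* Suppose $a_0(v,v)=0$. If $\gamma>0$, then $v=0$. In case (N) with $\gamma=0$, $v$ is a Killing field preserving $h$, so $v=0$. In case (F), $v=\nabla^\Gamma\varphi$ with $\operatorname{div}_\Gamma(h\nabla^\Gamma\varphi)=0$, so again $v=0$. Part (1) now follows from Proposition 4.3.

The min-max principle and Proposition 4.2(3) give $\limsup\lambda^\epsilon_j\le\lambda_j^0$. By (12) and Proposition 4.2(1), along a subsequence the $e_j^\epsilon$ converge to an orthonormal system $e_j^0$ with
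$$a_0(e_j^0,e_j^0)\le\liminf\lambda_j^\epsilon\le\lambda_j^0 .$$
By induction on $j$, equality holds and $e^0_j$ is an eigenvector for $\lambda_j^0$. This proves the convergence statements. Since $\lambda_1^0>0$, (12) gives the equivalence of norms.

Let $e^\epsilon=\sum c_je_j^\epsilon$, and let $v_\epsilon\to e^0$ be given by Proposition 4.2(3). Apply Proposition 4.2(1) to $e^\epsilon+v_\epsilon$. The parallelogram identity then gives $\|e^\epsilon-v_\epsilon\|_V\to0$, which implies (6). $\square$

**Proposition 4.4.** *We have $\|K_\epsilon\|_{V_\epsilon\to V_\epsilon'}\to0$, and*
$$|\langle g_\epsilon,w\rangle|\le C(\|w\|+\|\partial_rw\|)\qquad(w\in V_\epsilon). \tag{14}$$

*Proof.* We have $\langle K_\epsilon u,w\rangle=b_\epsilon(U_\epsilon,u,w)-b_\epsilon(u,w,U_\epsilon)$, and $U_\epsilon\to U$ uniformly. Along bounded convergent sequences $u_\epsilon$, $w_\epsilon$, both terms tend to zero by Proposition 4.2(2), because $\int_0^1U\,dz=0$. The first assertion follows by compactness.

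Call a functional *tame* if it obeys a bound of the form (14). Two kinds of tame functionals will occur.

* If $\varphi$ is bounded in $L^2(\Sigma)$ and $\int_0^1\varphi\,dz=0$, then $\epsilon^{-1}\int_\Sigma\varphi\cdot w$ is tame, by Poincaré's inequality in $z$.
* If $G$ is a matrix field bounded in $C^1(\overline\Sigma)$, then $(G,\nabla w)$ is tame, by (3) and integration by parts on $\Gamma$.

The contributions of $f_0$, $\epsilon^{-1}f_1$, $\omega\times U_\epsilon$ and the friction term are tame. By (3) and (5),
$$\nabla U_\epsilon=(\epsilon h)^{-1}\partial_zU\otimes n+O(1)\quad\text{in }C^1(\overline\Sigma),\qquad U_\epsilon\cdot n=O(\epsilon).$$
Thus $(U_\epsilon\cdot\nabla)U_\epsilon$ is bounded. Moreover, modulo tame functionals,
$$a_\epsilon(U_\epsilon,w)=\epsilon^{-2}\int_\Sigma h^{-1}\partial_zU\cdot\partial_zw+\sigma\epsilon^{-1}\int_\Sigma n\cdot d_xw(\partial_zU).$$
The second integral is $-\int_\Sigma w\cdot\partial_z(WU+n\operatorname{div}_\Gamma U)$. The condition $\int_0^1zf_2\,dz=0$ gives $U|_{z=1}=U|_{z=0}$, so this term is tame.

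The first term equals $\epsilon^{-2}\int_\Sigma hf_2\cdot w$. It differs from $\epsilon^{-2}(f_2,w)$ by $\epsilon^{-1}\int_\Sigma h\ell(\operatorname{tr}W)f_2\cdot w+O(\|w\|)$. This is tame because $\int_0^1\ell f_2\,dz=0$. $\square$

*Proof of Theorem 3.2.* We may assume $\|K_\epsilon\|\le1/8$. Combine the energy inequality with (4) tested against $U_\epsilon$. For the initial times $s$ of Definition 2.1, and a constant $F_*$ given by (14), we obtain
$$\|u(t)\|^2+\int_s^t\|u\|_V^2\le\|u(s)\|^2+F_*^2(t-s). \tag{15}$$
Put $\rho^2=F_*^2+1$. Fix $T$ with $T>(2+1/\lambda_1^\epsilon)\rho^2$ for all small $\epsilon$.

We claim that for $\|u_0\|_V\le\rho$ there is a strong solution on $[0,T]$ with
$$\|u(t)\|_V\le R_1,\qquad t^{1/2}\|\dot u(t)\|\le R_1. \tag{16}$$
It suffices to prove these bounds for Galerkin approximations in the eigenbasis, with $u_0$ replaced by its projection. We estimate the time derivative, as in the method of Kiselev and Ladyzhenskaya [14].

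For $y=u-u_0$ we have
$$(\dot u,y)+\|y\|_V^2=-\langle X_\epsilon(u_0),y\rangle-b_\epsilon(y,u_0,y)-\langle K_\epsilon y,y\rangle .$$
Since $\|X_\epsilon(u_0)\|_{V'}\le C$, (11) gives for small $\epsilon$
$$(\dot u,y)+\tfrac12\|y\|_V^2\le C(1+\|y\|^2). \tag{17}$$
Consequently $\|y(t)\|^2+\int_0^t\|u\|_V^2\le Ct$ on $[0,T]$.

Let $w=\dot u$, and let $c_0$ be a small constant. As long as $\epsilon^{1/2}\|u\|_V\le c_0$, (11) gives $\|w\|_{V'}\le C(1+\|u\|_V)$. Differentiating the equation and using (11) again, we get
$$\frac d{dt}\|w\|^2+\|w\|_V^2\le C\|u\|_V^2\|w\|^2 .$$
Since $2t\|w\|^2\le t^2\|w\|_V^2+\|w\|_{V'}^2$, it follows that
$$\frac d{dt}\big(t^2\|w\|^2\big)\le\|w\|_{V'}^2+C\|u\|_V^2\,t^2\|w\|^2 .$$
Gronwall's lemma gives $t^2\|w\|^2\le Ct$. Thus $|(\dot u,y)|\le C$, and (17) gives $\|u\|_V\le C$. For small $\epsilon$ the condition $\epsilon^{1/2}\|u\|_V\le c_0$ therefore persists on $[0,T]$. This proves (16).

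The map $X_\epsilon$ is sequentially weakly continuous, so $\mathcal B_\epsilon$ is weakly closed in $V_\epsilon$. Hence $u(t)\in\mathcal B_\epsilon$ for every $t\in[1,T]$.

Now consider a Leray–Hopf solution. By (15) there is an allowed initial time $s\le\|u(0)\|^2+1$ with $\|u(s)\|_V\le\rho$. By weak-strong uniqueness, $u(t)\in\mathcal B_\epsilon$ on $[s+1,s+T]$. By (15) and the choice of $T$, there is another such time in $[s+1,s+T-1]$. Iteration completes the proof. $\square$

On $H_0$ put $T_pw=B(p,w)+B(w,p)$. By the antisymmetry of $b_0$,
$$|\langle T_pw,y\rangle|\le C\|p\|_{L^\infty}\|w\|\|y\|_V. \tag{18}$$

**Proposition 4.5.** *For smooth $p\in H_0$ there are real operators $S_p\in\mathrm{OP}^0$ and $Z_p\in\mathrm{OP}^1$, linear in $p$, such that $Z_p$ is skew-symmetric and commutes with $\Lambda$, and*
$$T_p+[S_p,A_0]-Z_p\in\mathrm{OP}^0 .$$
*The norm of $S_p$ modulo compact operators is at most $\|p\|_{L^\infty}$.*

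*Proof.* The operator $T_p$ and its skew-symmetric part $T'_p$ lie in $\mathrm{OP}^1$ and have principal symbol $i\tau$, where $\tau(x,\xi)=\xi(p(x))$. Set
$$Z_p=\frac1{2\pi}\int_0^{2\pi}e^{it\Lambda}T'_pe^{-it\Lambda}\,dt .$$
This is the block diagonal part of $T_p'$ with respect to the eigenspaces of $\Lambda$. So it is real, skew-symmetric and commutes with $\Lambda$. By Egorov's theorem it lies in $\mathrm{OP}^1$ and has principal symbol $i\bar\tau$, where $\bar\tau$ is the average of $\tau$ along the Hamiltonian flow $\varphi^t$ of $|\xi|$.

The function
$$s=-\frac1{4\pi|\xi|}\int_0^{2\pi}(t-\pi)\,\tau\circ\varphi^t\,dt$$
is real, even in $\xi$ and homogeneous of degree zero, and $|s|\le\|p\|_{L^\infty}$. Integration by parts gives $\{|\xi|^2,s\}=\bar\tau-\tau$. Let $S_p$ be a real quantization of $s$, compressed to the mean-zero functions. Then $[S_p,A_0]$ has principal symbol $i(\bar\tau-\tau)$, as required. $\square$

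*Proof of Theorem 3.3.* Let $\|u\|_{L^\infty}\le c_\infty\|A_0u\|$ on $D(A_0)$, and put $M=16\exp(c_\infty R+1)$. Let $\Pi$ be the spectral projection of $A_0$ onto the eigenvalues at most $m$. We take $\theta=(k+\frac12)^2$ with $k\in\mathbb Z+\alpha$. We shall choose first $m$ and then $k$.

For large $k$, every eigenvalue $\lambda$ satisfies $|\sqrt\lambda-\sqrt\theta|\ge1/4$. Hence $|\lambda-\theta|\ge c(k+\lambda/k)$, and
$$k\|w\|^2\le C[w]^2,\qquad\|w\|\|w\|_V\le C[w]^2, \tag{19}$$
with $C$ independent of $k$ and $m$. Also, $J$ is a function of $\Lambda$.

*The change of variables.* Choose $\chi\in C_c^\infty((\frac14,4);[0,1])$ equal to $1$ on $[\frac12,2]$, and put $\chi_k=\chi(A_0/\theta)$. These operators are bounded in $\mathrm{OP}^0$ and tend strongly to zero as $k\to\infty$. For $p\in\Pi H_0$ set
$$S(p)=\chi_kS_p\chi_k,\qquad E(p)=e^{S(p)},\qquad \Psi(u)=E(\Pi u)u .$$
If $\theta>4m$, then $\Pi E(p)=\Pi$. So $\Psi$ is a diffeomorphism of the required form, with inverse $v\mapsto E(-\Pi v)v$.

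For any compact operator $K$ we have $\|\chi_kK\chi_k\|\to0$. Since $\Pi H_0$ is finite-dimensional, Proposition 4.5 shows that for large $k$ we have $\|S(p)\|\le c_\infty R+1$ whenever $\|A_0p\|\le R$. The operator $S(p)$ acts only on the spectral subspace of $[\theta/4,4\theta]$. Therefore, for $|t|\le1$, the operators $E(tp)$ and their adjoints have norm at most $M$ on each of $H_0$, $V_0$ and $D(A_0)$. We define
$$\mathcal K=\{v:\ \|A_0\Pi v\|\le R,\ \|A_0v\|\le MR\}.$$
This set is closed and convex, and it contains $\Psi(u)$ whenever $\|A_0u\|\le R$.

*The derivative.* Let $v\in\mathcal K$, $u=\Psi^{-1}(v)$, $p=\Pi u$ and $q=u-p$. Then $\|A_0u\|\le M^2R$. Write $E=E(p)$ and $S=S(p)$. Below, $O(1)$ denotes an operator bounded on $H_0$ uniformly in $k$, $v$ and $g_0$, for fixed $m$. We have
$$Y_0'(v)w=\Psi'(u)X_0'(u)y+\Psi''(u)[y,X_0(u)],\qquad y=\Psi'(u)^{-1}w. \tag{20}$$
Here $\Psi'(u)=E+G$ and $\Psi'(u)^{-1}=E^{-1}(I-G)$, where $Gy=E'(p)[\Pi y]u$.

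The derivatives of $E$ are bounded uniformly in $k$ and act on the same spectral subspace as $S$. Hence $\|A_0Gy\|\le C\|\Pi y\|$, and $\Psi''(u)$ is a uniformly bounded bilinear map on $H_0$. The vector $X_0(u)$ is bounded in $H_0$. The operator $X_0'(u)$ is bounded from $D(A_0)$ to $H_0$, and $\Pi X_0'(u)=O(1)$ by (18). It follows that every term of (20) containing $G$ or $\Psi''$ is $O(1)$. So is the Coriolis term. Thus
$$Y_0'(v)=E(A_0+T_p)E^{-1}+ET_qE^{-1}+O(1). \tag{21}$$

Since $H^{3/2}(\Gamma)\subset L^\infty$, we have $\|q\|_{L^\infty}\le Cm^{-1/4}M^2R$. By (18) and (19),
$$|\langle ET_qE^{-1}w,Jw\rangle|\le Cm^{-1/4}M^4R\,[w]^2,$$
where $C$ is independent of $m$ and $k$. Fix $m$ so large that the right side is at most $\frac14[w]^2$.

The operators $S$ are bounded in $\mathrm{OP}^0$, so $[S,T_p]$ and $[S,[S,A_0]]$ are $O(1)$. Likewise $[\chi_k,T_p]=O(1)$. Taylor's formula for $t\mapsto e^{tS}(A_0+T_p)e^{-tS}$ and Proposition 4.5 now give
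$$\begin{aligned}E(A_0+T_p)E^{-1}&=A_0+T_p+\chi_k[S_p,A_0]\chi_k+O(1)\\&=A_0+\chi_kZ_p\chi_k+T_p(1-\chi_k^2)+O(1).\end{aligned}$$
The operator $\chi_kZ_p\chi_k$ is skew-symmetric and commutes with $J$, so $(\chi_kZ_p\chi_kw,Jw)=0$. If $\chi(\lambda/\theta)\ne1$, then $|\lambda-\theta|\ge\lambda/2$. Therefore
$$\|T_p(1-\chi_k^2)w\|\le C\|(1-\chi_k^2)w\|_V\le C[w].$$
Inserting these facts in (21) and using (19), we find
$$\langle(Y_0'(v)-\theta)w,Jw\rangle\ge\tfrac34[w]^2-C[w]\|w\|-C\|w\|^2\ge\big(\tfrac34-Ck^{-1/2}\big)[w]^2 .$$
This proves (8) for all large $k$. $\square$

*Proof of Theorem 3.4.* We combine Minty's use of Kirszbraun's theorem [18] with the weighted $L^2$ spaces of Miklavčič [17].

*The extension.* By (9), $M=J(Y-\theta):\mathcal D\to V'$ is Lipschitz and strongly monotone. Hence $I-\tau A^{-1}M$ is a strict contraction for the norm of $V$ when $\tau>0$ is small. Extend it to $V$ by Kirszbraun's theorem. This extends $M$ to a Lipschitz, strongly monotone map on $V$. Put $Y=\theta+JM$. Then (9) holds on all of $V$, with a new $c>0$.

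For $w=v-v'$ we have $Jw=w-2Pw$ and $\|Pw\|_V\le\sqrt\theta\|w\|$. Therefore
$$\langle Y(v)-Y(v'),w\rangle\ge\tfrac c2\|w\|_V^2-C\|w\|^2. \tag{22}$$
This gives (10). By the theory of monotone parabolic equations [15, Ch. 2], it also gives a continuous semiflow on $H$, with solutions unique in $L^2_{\rm loc}(V)\cap H^1_{\rm loc}(V')$.

*A solvability statement.* Let $\mathbb I$ be $(-\infty,0]$ or $\mathbb R$, and let $\mathcal V=L^2(\mathbb I;V)$. Define $\mathcal Lz=J\dot z$ for $z\in\mathcal V$ with $\dot z\in\mathcal V'$, imposing $Pz(0)=0$ if $\mathbb I=(-\infty,0]$. Then $\langle\mathcal Lz,z\rangle$ equals $\frac12\|Qz(0)\|^2$ or $0$, respectively.

For $\tau>0$ the operator $\tau\mathcal L+A$ maps onto $\mathcal V'$: integrate the modes in $QH$ forward from $-\infty$, and those in $PH$ backward from the right end of $\mathbb I$. Since $\langle\mathcal Lz,z\rangle\ge0$, its inverse has norm at most one. Consequently, if $\mathcal N:\mathcal V\to\mathcal V'$ is Lipschitz and strongly monotone, then $\mathcal Lz+\mathcal N(z)=0$ has exactly one solution. Indeed, for small $\tau$ the map $z\mapsto(\tau\mathcal L+A)^{-1}(Az-\tau\mathcal N(z))$ is a strict contraction.

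Let $v_*\in L^2_{\rm loc}(\mathbb I;V)$ satisfy $e^{\theta t}(\dot v_*+Y(v_*))\in\mathcal V'$. The function $v=v_*+e^{-\theta t}z$ solves $\dot v+Y(v)=0$ if and only if $J\dot z+\mathcal N(z)=0$, where
$$\mathcal N(z)=e^{\theta t}\big(M(v_*+e^{-\theta t}z)-M(v_*)\big)+e^{\theta t}J(\dot v_*+Y(v_*)).$$
This map is Lipschitz and strongly monotone. So there is exactly one such solution with $z$ in the domain of $\mathcal L$.

*The manifold.* Let $\eta(t)=\max(1+t,0)$ for $t\le0$. Take $\mathbb I=(-\infty,0]$ and $v_*=\eta\xi$ with $\xi\in PH$. We obtain a unique solution $v_\xi$ with $e^{\theta t}v_\xi\in\mathcal V$ and $Pv_\xi(0)=\xi$. Put $\Xi(\xi)=v_\xi(0)$.

For $z=e^{\theta t}(v_\xi-v_{\xi'})$, integrating (9) gives $(Jz(0),z(0))\le0$, that is, $\|Qz(0)\|\le\|\xi-\xi'\|$. So $\Xi$ is Lipschitz. The condition $e^{\theta t}v\in\mathcal V$ is preserved by forward continuation and time shifts, and it holds for solutions bounded in $V$. This proves property (1).

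For property (2), take $\mathbb I=\mathbb R$, with $v_*=v$ for $t\ge0$ and $v_*=\eta v(0)$ for $t\le0$. The resulting solution $\tilde v$ lies in $\mathcal G$. The function $z=e^{\theta t}(\tilde v-v_*)$ is bounded in $H$, because $z\in\mathcal V$ and $\dot z\in\mathcal V'$.

Finally, let $v$ be a solution in $\mathcal G$. Then $v=\Xi(Pv)$ is locally absolutely continuous in $H$, and for almost every $t$
$$\|Y(v)\|=\|\dot v\|\le C\|PY(v)\|\le C(1+\|v\|_V).$$
Together with (22) for $v'=0$, this gives $\|v\|_V+\|Y(v)\|\le C(1+\|v\|)$. The bound thus holds on an $H$-dense subset of $\mathcal G$. By (10), a sequence in this subset which converges in $H$ converges in $V$. So the bound holds on all of $\mathcal G$, and (10) yields property (3). $\square$

*Proof of Theorem 3.5.*

*Choice of $N$.* Let $F_0=C_1(1+C_2)$, where $C_1$ and $C_2$ are the constants in (14) and (6). Suppose that $u\in V_0$ satisfies $\|u\|_V\le R_1$ and $\|X_0(u)\|\le R_1$ for some $g_0$ with $\|g_0\|\le F_0$. Since $H^{1/2}(\Gamma)\subset L^4$, we have $|b_0(u,u,w)|\le C\|A_0^{1/4}w\|$. Hence $u$ is bounded in $D(A_0^{3/4})\subset L^\infty$, and then $B(u,u)$ is bounded in $H_0$. So $\|A_0u\|\le R$, with $R$ depending only on $R_1$, $F_0$ and the fixed data.

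Apply Theorem 3.3 with these $R$ and $F_0$, and with $\theta>\max(2\kappa,\lambda_1^0)$. Let $N$ be the number of eigenvalues of $A_0$ below $\theta$. It suffices to show that, for every sequence $\epsilon\to0$ and every choice of admissible forces, the conclusion holds with this $N$ along a subsequence.

*Passage to the limit.* Choose a subsequence as in Theorem 3.1(3) along which all the numbers $\langle g_\epsilon,e_j^\epsilon\rangle$ converge. By (6) and (14), their limits are the coordinates of some $g_0\in H_0$ with $\|g_0\|\le F_0$.

Identify $H_\epsilon$ with $H_0$ by $e_j^\epsilon\mapsto e_j^0$, and call this space $H$. For bounded sequences, convergence in $L^2(\Sigma)$ implies convergence of coordinates and norms, hence convergence in $H$. The converse holds by Proposition 4.2(1). If a bounded sequence $u_\epsilon$ converges to $u$, then Propositions 4.2 and 4.4 give
$$\langle X_\epsilon(u_\epsilon),e_j^\epsilon\rangle\to\langle X_0(u),e_j^0\rangle\quad\text{for every }j. \tag{23}$$
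In particular, every limit $u$ of points $u_\epsilon\in\mathcal B_\epsilon$ satisfies $\|u\|_V\le R_1$ and $\|X_0(u)\|\le R_1$. Hence $\Psi(u)\in\mathcal K$.

The map $\Psi$ involves only finitely many coordinates, so it is also a diffeomorphism of $V_\epsilon$. Define $Y_\epsilon(\Psi(u))=\Psi'(u)X_\epsilon(u)$. Choose $R_2$, independent of $\epsilon$, such that $\|\Psi(u)\|_V\le R_2-1$ on $\mathcal B_\epsilon$. By compactness and the preceding paragraph,
$$\delta_\epsilon:=\epsilon+\sup_{u\in\mathcal B_\epsilon}\operatorname{dist}_H(\Psi(u),\mathcal K)\to0 .$$
The set
$$\mathcal D_\epsilon=\{v\in V_\epsilon:\ \|v\|_V<R_2,\ \operatorname{dist}_H(v,\mathcal K)<\delta_\epsilon\}$$
is open, bounded and convex in $V_\epsilon$. It contains all points within some positive $V_\epsilon$-distance of $\Psi(\mathcal B_\epsilon)$.

*The cone inequality in three dimensions.* For small $\epsilon$, the number $\theta$ stays away from the spectrum of $A_\epsilon$, and $P$ and $J$ are the same for $A_\epsilon$ as for $A_0$. Write
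$$\langle(Y_\epsilon'(v)-\theta)w,Jw\rangle=[w]_\epsilon^2+r_\epsilon(v,w).$$
We claim that $r_\epsilon(v,w)\ge-\frac34[w]_\epsilon^2$ on $\mathcal D_\epsilon\times V_\epsilon$ for small $\epsilon$.

Otherwise there are $v_\epsilon\in\mathcal D_\epsilon$ and $w_\epsilon$ with $[w_\epsilon]_\epsilon=1$ and $r_\epsilon(v_\epsilon,w_\epsilon)<-\frac34$. Both sequences are bounded. So we may assume that $v_\epsilon\to v\in\mathcal K$ and $w_\epsilon\to w$, and Fatou's lemma gives $[w]_0\le1$. Put
$$u_\epsilon=\Psi^{-1}(v_\epsilon),\qquad y_\epsilon=\Psi'(u_\epsilon)^{-1}w_\epsilon,\qquad y^*_\epsilon=\Psi'(u_\epsilon)^*Jw_\epsilon.$$
These sequences are bounded and convergent. Dropping their subscripts, we have as in (20)
$$\begin{aligned}r_\epsilon={}&b_\epsilon(u,y,y^*)+b_\epsilon(y,u,y^*)+(\omega\times y,y^*)+\langle K_\epsilon y,y^*\rangle\\&+\big(a_\epsilon(y,y^*)-a_\epsilon(w,Jw)\big)+\big(\Psi''(u)[y,X_\epsilon(u)],Jw\big).\end{aligned}$$
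The first line passes to the limit by Propositions 4.2 and 4.4. The second line depends only on a fixed finite number of eigenvalues and of coordinates of $u$, $w$ and $X_\epsilon(u)$. It passes to the limit by (23). Thus, by (8),
$$r_\epsilon(v_\epsilon,w_\epsilon)\to r_0(v,w)\ge-\tfrac12[w]_0^2\ge-\tfrac12 .$$
This contradiction proves the claim.

Integrating along segments in $\mathcal D_\epsilon$, we see that $Y_\epsilon$ satisfies (9) there. It is also Lipschitz from $\mathcal D_\epsilon$ to $V_\epsilon'$.

*Return to the Navier–Stokes equations.* Fix such an $\epsilon$ and apply Theorem 3.4 with $\mathcal D=\mathcal D_\epsilon$. As long as $v$ stays in $\mathcal D_\epsilon$, it solves the extended equation if and only if $U_\epsilon+\Psi^{-1}(v)$ is a strong solution of (1). Let $O\subset PH\cong\mathbb R^N$ be the set of $\xi$ for which the forward orbit of $\Xi(\xi)$ stays in $\mathcal D_\epsilon$. Put
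$$\Theta(\xi)=U_\epsilon+\Psi^{-1}(\Xi(\xi)).$$
The set $O$ is bounded and positively invariant. The map $\Theta$ is bi-Lipschitz into $H$ and continuous into $V_\epsilon$.

To see that $O$ is open, let $T$ be an entering time in Theorem 3.2 valid for all data in $\Psi^{-1}(\mathcal D_\epsilon)$. If $\xi'$ is close to $\xi\in O$, the orbit of $\Xi(\xi')$ stays in $\mathcal D_\epsilon$ on $[0,T]$, since the semiflow on $\mathcal G$ is continuous in $V_\epsilon$. Let $U_\epsilon+u$ be a Leray–Hopf solution starting at $\Theta(\xi')$. By weak-strong uniqueness, $\Psi(u)$ agrees with this orbit on $[0,T]$. For $t\ge T$ it lies in $\Psi(\mathcal B_\epsilon)\subset\mathcal D_\epsilon$. It therefore solves the extended equation for all $t\geq0$, and so $\xi'\in O$.

The reduced equation on $O$ is
$$\dot\xi=-PY_\epsilon(\Xi(\xi)).$$
By the classical regularity theory for the Stokes problem [22, 26], $e^\epsilon_j\in H^2\subset W^{1,3}$. Since $b_\epsilon(u,u,e^\epsilon_j)=-b_\epsilon(u,e^\epsilon_j,u)$, each coordinate of $X_\epsilon$ is Lipschitz for the norm of $H$ on bounded subsets of $V_\epsilon$. Hence the reduced vector field is Lipschitz. This proves assertion (1).

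Let $U_\epsilon+u$ be a bounded solution on $\mathbb R$ as in Definition 2.1. By Theorem 3.2, $u(t)\in\mathcal B_\epsilon$ for all $t$. So $\Psi(u)$ stays in $\mathcal D_\epsilon$, and it lies in $\mathcal G$ by Theorem 3.4(1). This proves assertion (2).

Finally, let $U_\epsilon+u$ be any Leray–Hopf solution. For large $t$, $v=\Psi(u)$ lies in $\Psi(\mathcal B_\epsilon)$ and solves the extended equation. Theorem 3.4(2) gives a solution $\tilde v$ in $\mathcal G$ with $\|v-\tilde v\|=O(e^{-\theta t})$. The extended field is bounded in $H$ along $v$ by the definition of $\mathcal B_\epsilon$, and along $\tilde v$ by Theorem 3.4(3). Hence (10) gives
$$\|v(t)-\tilde v(t)\|_V=O(e^{-\theta t/2}).$$
In particular, $\tilde v(t)\in\mathcal D_\epsilon$ for all large $t$. From then on $U_\epsilon+\Psi^{-1}(\tilde v)$ is a strong solution in $\mathcal I_\epsilon$. Since $\Psi^{-1}$ is Lipschitz on bounded subsets of $V_\epsilon$ and $\theta>2\kappa$, assertion (3) follows. $\square$
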